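\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\begin{center}
{\Large\bf Counting light gravitons on de Sitter branes\\ in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $dS_4$ warped over $n$ extra dimensions, with arbitrary matter
obeying the null energy condition. For the known five-dimensional branes in an
empty bulk, the zero mode is the only graviton below $m=3H/2$. In general there
are further modes in the window $2H^2\le m^2<9H^2/4$, and we bound their number
in terms of $n$ alone. It is at most $n$ for $m^2\le(2+1/(10n))H^2$, at most
$19n$ for $m^2\le2.2H^2$, and $O(n^6)$ in the whole window. No symmetry of the
internal space is assumed, and no bound on its size or warping. Einstein
backgrounds show that the first bound is attained and that the linear growth of
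the second is optimal.
\end{abstract}

The universe is close to de Sitter space today, and it probably was so during
inflation. If it has extra dimensions, the Kaluza-Klein gravitons of mass
$m<3H/2$, where $H$ is the Hubble rate, are special. They belong to the
complementary series, and they decay outside the horizon more slowly than all
heavier gravitons. It is therefore natural to ask how many of them there can be.

Ito \cite{Ito} studied a $Z_2$-symmetric $dS_4$ brane in five dimensions with
zero or positive bulk cosmological constant. He found a normalizable zero mode
and nothing else below $3H/2$. The same gap occurs in an anti-de Sitter bulk
\cite{GS}. For general five-dimensional warping, Frolov and Kofman obtained
$m^2\ge3H^2/2$ \cite{FK}. In higher dimensions, De Luca, De Ponti, Mondino and
Tomasiello showed that an energy condition gives a Ricci bound with negative
effective dimension \cite{DDMT}. The spectral gap theorem for such bounds
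\cite{KM,Ohta} then yields the Higuchi bound $m^2\ge2H^2$, and Mai analyzed the
case of equality \cite{Mai}. The Higuchi bound for Kaluza-Klein towers is also
discussed in \cite{HLZ,LM}.

These general bounds concern the lightest massive mode. They leave open a large
accumulation of gravitons just above $2H^2$, a possibility considered in
\cite{KMP}. The standard bounds on eigenvalue counts (see \cite{HKP}) use
coverings by balls. They involve the diameter, and their constants are
exponential in the dimension.

In this letter we give bounds which are polynomial in the dimension and involve
nothing else. The idea is that $k$ light modes define a $k\times k$ Gram matrix
whose rank is at most $n$ at every point. The energy condition forces this
matrix to vary slowly, whereas its low rank forces it to vary quickly when
$k\gg n$. We borrow gradient estimates of the type used by Li and Yau \cite{LY}
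and a choice of basis due to Lewis \cite{Lewis}.

We set $H=1$ and take the metric
\begin{equation}
 ds^2=a^2(y)\left(ds^2_{dS_4}+g_{ij}(y)dy^idy^j\right),
\end{equation}
where $g$ is a smooth metric on a connected $n$-manifold $M$ and $a>0$ is
smooth. With $u=1/a$, the null energy condition in Einstein gravity reads
\begin{equation}
 R_{ij}+(n+2)\frac{\nabla_i\nabla_ju}{u}\ \ge\ 3g_{ij}. \label{nec}
\end{equation}
All derivatives and curvatures refer to $g$. The graviton masses are the
eigenvalues of \cite{CEHS,BE}
\begin{equation}
 -L\psi=m^2\psi,\qquad L=a^{-(n+2)}\nabla^i\,a^{n+2}\nabla_i .
\end{equation}
Every integral below is taken with the measure $a^{n+2}\sqrt g\,d^ny$, and we
write $\E(\psi)=\int|\nabla\psi|^2$.

We allow $M$ to be compact with a convex or empty boundary, and we impose
Neumann conditions. A $Z_2$-symmetric brane of pure tension is such a boundary,
since it is totally geodesic for $g$. We also allow $M$ to be an increasing
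union of such compact pieces, provided that the Planck mass
$M_{\rm pl}^2\propto\int1$ is finite. This includes the backgrounds of
\cite{Ito}, which end on a horizon.

It is convenient to parametrize a mass in the window by
\begin{equation}
 \lambda(\ell)=\ell(3-\ell)=2+\delta-\delta^2,\qquad
 \delta=\ell-1\in[0,\tfrac12].
\end{equation}
Let $N(\lambda)$ be the number of modes with $0<m^2\le\lambda$, counted with
multiplicity. Put $\rho=0.7975$ and $\theta=\delta(4+\delta)/2$. Our results,
for every background just described, are the following.

\medskip\noindent
(A) {\it If $(1-\theta)\rho>\delta$, then}
\begin{equation}
 N(\lambda(\ell))\ \le\ n\left[1+\frac{\theta+\delta}{(1-\theta)\rho-\delta}\right].
 \label{A}
\end{equation}
{\it In particular $N(2+\frac1{10n})\le n$, $N(2.1)\le1.7n$ and $N(2.2)\le19n$.}

\medskip\noindent
(B) {\it The spectrum in $0<m^2<9/4$ consists of fewer than $(10^4+5)\,n^6$
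modes.}
\medskip

It suffices to treat compact $M$. Indeed, if $\E(\psi)-\lambda\int\psi^2$ is
negative definite on a finite-dimensional space of functions, it stays so on a
large enough compact piece. The min-max principle then gives (B), and it gives
(A) because the right side of (\ref{A}) is continuous in $\delta$.

From now on $M$ is compact, with outward normal $\nu$. For a Neumann function
$\phi$, convexity gives
\begin{equation}
 \partial_\nu|\nabla\phi|^2=-2\,{\rm II}(\nabla\phi,\nabla\phi)\le0. \label{bdy}
\end{equation}
A constant rescaling of $a$ changes neither (\ref{nec}) nor $L$, so we
normalize $\int a^2=3\int1$. For $\ell=0$ and for $1\le\ell\le3/2$ we introduce
the auxiliary Neumann problem
\begin{equation}
 -(L+\lambda(\ell))\psi_j=\omega_j(\ell)\,a^2\psi_j,\qquad
 \omega_0<\omega_1\le\omega_2\le\cdots. \label{aux}
\end{equation}
By min-max, $N(\lambda(\ell))\ge k$ if and only if $\omega_k(\ell)\le0$. The
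factor $a^2$ is chosen because it cancels a term in the Bochner formula, as we
now show.

Suppose that $L\phi=-r+a^2\chi$ for some functions $r$ and $\chi$. At a point
where $\nabla\phi\ne0$, let the index $1$ denote the direction of $\nabla\phi$,
and let $\perp$ denote the orthogonal directions. Put
$\beta=\nabla\log u\cdot\nabla\phi$ and $E=\nabla^2\phi-\beta g$. Since
$\Delta\phi=L\phi+(n+2)\beta$, we have
$|\nabla^2\phi|^2=|E|^2+2\beta L\phi+(n+4)\beta^2$. By (\ref{nec}), the
Bakry-\'Emery tensor $R_{ij}+(n+2)\nabla_i\nabla_j\log u$, evaluated on
$\nabla\phi$, is at least $3|\nabla\phi|^2-(n+2)\beta^2$. The Bochner formula
therefore gives
\begin{equation}
 \tfrac12L|\nabla\phi|^2\ge|E|^2+2\beta^2+2\beta L\phi
 +\nabla\phi\cdot\nabla L\phi+3|\nabla\phi|^2 .
\end{equation}
The two terms $\pm2\beta a^2\chi$ cancel, because $\nabla a^2=-2a^2\nabla\log u$.
We then eliminate $\beta$ by means of
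$(\phi_{11}-\beta)^2+2(\beta-r/2)^2\ge\frac23(\phi_{11}-r/2)^2$, where
$\phi_{ij}=\nabla_i\nabla_j\phi$. The result is
\begin{equation}
 \tfrac12L|\nabla\phi|^2\ge\tfrac23\left(\phi_{11}-\tfrac r2\right)^2
 +2|\phi_{1\perp}|^2-\tfrac12r^2+3|\nabla\phi|^2
 -\nabla\phi\cdot\nabla r+a^2\nabla\phi\cdot\nabla\chi. \label{boch}
\end{equation}
Neither the dimension nor the gradient of the warp factor appears here.

For $1\le\ell\le3/2$ we define the Lorentzian product
\begin{equation}
 X(\phi,\phi')=\nabla\phi\cdot\nabla\phi'-\ell^2\phi\phi'.
\end{equation}
Let $(L+\lambda)\phi=a^2\chi$ and $P=X(\phi,\phi)$. We use (\ref{boch}) with
$r=\lambda\phi$, together with
$\frac12L\phi^2=|\nabla\phi|^2-\lambda\phi^2+a^2\phi\chi$. If
$z=\phi_{11}-\ell^2\phi$, then
$\phi_{11}-\lambda\phi/2=z+\frac32\ell\delta\phi$, and also
$3-\lambda-\ell^2=-3\delta$. All terms in $\phi^2$ cancel, leaving
\[
 \tfrac12LP\ge\tfrac23z^2+2\delta\ell\phi z+2|\phi_{1\perp}|^2-3\delta P
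 +a^2X(\phi,\chi).
\]
Since $\partial_1P=2|\nabla\phi|z$ and
$\nabla_\perp P=2|\nabla\phi|\phi_{1\perp}$, we obtain
\begin{equation}
 LP\ge\frac{2\delta\ell\phi}{|\nabla\phi|}\,\partial_1P
 +\frac{|\nabla_\perp P|^2}{|\nabla\phi|^2}-6\delta P+2a^2X(\phi,\chi).
 \label{LP}
\end{equation}

Next we construct two functions of bounded gradient, which replace the radial
coordinate of the five-dimensional models. The first is the Neumann solution of
\begin{equation}
 Lv=a^2-3,
\end{equation}
which exists by our normalization. For $Q=|\nabla v|^2$, Eq.(\ref{boch}) with
$r=3$ and $\chi=1$ gives $LQ+2Q^{-1/2}\partial_1Q\ge6(Q-1)$. This excludes an
interior maximum with $Q>1$. Hopf's lemma and (\ref{bdy}) exclude one on the
boundary. Hence
\begin{equation}
 |\nabla v|\le1 .
\end{equation}
It follows that $(L+\lambda)e^{\ell v}\le\ell a^2e^{\ell v}$. We integrate this
against the positive ground state $\Phi=\psi_0$ of (\ref{aux}). Using also a
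constant trial function, we find
\begin{equation}
 -\ell\le\omega_0(\ell)<0\qquad(1\le\ell\le3/2). \label{om0}
\end{equation}

The second function is $w=\ell^{-1}\log\Phi$, for $1\le\ell\le3/2$. We claim
that $|\nabla w|<1$, that is, $P=X(\Phi,\Phi)<0$. At $\ell=1$, Eq.(\ref{LP})
gives $LP\ge2|\omega_0|a^2P$ wherever $P>0$, so $P\le0$ by the same maximum
principle. Now suppose that $P\le0$ for some $\ell$. At a zero of $P$ we have
$\nabla\Phi\ne0$, so (\ref{LP}) holds nearby. The strong maximum principle and
Hopf's lemma need no sign on the zeroth-order term when the maximum is zero.
They show that the zero set of $P$ is open. It is also closed, and it misses the
maximum point of $\Phi$, so it is empty. Thus $P\le0$ implies $P<0$. Since
$\Phi$ depends continuously on $\ell$ in $C^1$, the set of $\ell$ with $P<0$ is
open, closed and contains $1$. This proves the claim. Equations (\ref{aux}) and
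(\ref{om0}) now give
\begin{equation}
 |\nabla w|<1,\qquad Lw\le a^2-3+\ell\left(1-|\nabla w|^2\right). \label{Lw}
\end{equation}

We turn to the Gram matrix. Fix $k\ge1$. Let $V$ be the span of
$\psi_1,\dots,\psi_k$ in (\ref{aux}), and define $\Omega:V\to V$ by
$\Omega\psi_j=\omega_j\psi_j$. We shall construct a smooth field $S$ of
non-negative quadratic forms on $V$, of rank at most $n$, with the following
properties. For each $\psi\ne0$, the function $S(\psi,\psi)$ does not vanish
identically, it obeys $\partial_\nu S(\psi,\psi)\le0$, and wherever it is
positive it satisfies
\begin{equation}
 LS(\psi,\psi)\ge-U\,S(\psi,\psi)-2a^2S(\psi,\Omega\psi), \label{key}
\end{equation}
where
\begin{equation}
 U=\delta(6+Lw)\quad(1\le\ell\le3/2),\qquad\quad U=-2\rho a^2\quad(\ell=0).
 \label{U}
\end{equation}

For $1\le\ell\le3/2$, we define
\begin{equation}
 Y(\psi,\psi)=\max_{\tau\in\mathbb R}X(\psi-\tau\Phi,\psi-\tau\Phi),\qquad
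 S=e^{-\delta w}Y .
\end{equation}
The vector $(\ell\Phi,\nabla\Phi)\in\mathbb R^{1,n}$ is timelike, and $Y$ is the
Gram form of the projections of $(\ell\psi,\nabla\psi)$ on its orthogonal
complement. Thus $Y$ is smooth, non-negative and of rank at most $n$. Moreover
$Y(\psi,\psi)$ vanishes only where $\nabla(\psi/\Phi)=0$.

At a given point we freeze $\tau$ at its maximizing value, and put
$\phi=\psi-\tau\Phi$. The function $Y=Y(\psi,\psi)$ exceeds $P=X(\phi,\phi)$ by
a positive multiple of $(\tau(y)-\tau)^2$. At that point, therefore,
\begin{equation}
 Y=P,\qquad\nabla Y=\nabla P,\qquad LY\ge LP. \label{touch}
\end{equation}
The boundary inequality follows from (\ref{bdy}). The maximizing condition
$X(\phi,\Phi)=0$ gives
\[
 \ell\phi=|\nabla\phi|\,w_1,\qquad Y=|\nabla\phi|^2(1-w_1^2),\qquad
 X(\phi,\chi)=-Y(\psi,\Omega\psi),
\]
where $w_1=\partial_1w$ and $\chi=-\Omega\psi+\tau\omega_0\Phi$. Where $Y>0$,
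the first two terms on the right of (\ref{LP}) are thus
\begin{align*}
 2\delta w_1\partial_1Y+(1-w_1^2)\frac{|\nabla_\perp Y|^2}{Y}
 &\ge2\delta\,\nabla w\cdot\nabla Y-\delta^2\frac{|\nabla_\perp w|^2}{1-w_1^2}\,Y\\
 &\ge2\delta\,\nabla w\cdot\nabla Y-\delta^2|\nabla w|^2Y .
\end{align*}
The first step completes a square, and the second uses $|\nabla w|<1$. When we
substitute $Y=e^{\delta w}S$, the terms in $\nabla w\cdot\nabla S$ and
$|\nabla w|^2$ cancel. What remains is (\ref{key}).

For $\ell=0$, we define instead
\begin{equation}
 Y(\psi,\psi)=\max_\tau\left(|\nabla\psi+\tau\nabla v|^2-\tfrac32\tau^2\right)
 =|\nabla\psi|^2+\frac{(\nabla\psi\cdot\nabla v)^2}{\frac32-Q},\qquad
 S=e^{2\rho v}Y .
\end{equation}
This form is non-negative and of rank at most $n$, and $Y(\psi,\psi)$ vanishes
only where $\nabla\psi=0$. Freeze $\tau$ again and put $\phi=\psi+\tau v$, so
that $r=3\tau$ and $\chi=\tau-\Omega\psi$. Then (\ref{touch}) holds with
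$P=|\nabla\phi|^2-\frac32\tau^2$, and so does the boundary inequality. At a
point with $Y>0$, scale $\psi$ so that $|\nabla\phi|=1$, and write
$p=\partial_1v$. The maximizing condition gives $\tau=2p/3$ and $Y=1-2p^2/3$,
and $\nabla\phi\cdot\nabla\chi=-Y(\psi,\Omega\psi)$. From (\ref{boch}) we get
\[
 \tfrac12e^{-2\rho v}LS\ge\rho a^2Y-a^2Y(\psi,\Omega\psi)+{\cal R},
\]
with
\begin{align*}
 {\cal R}={}&\tfrac23(\phi_{11}-p)^2+4\rho p\,\phi_{11}
 +2|\phi_{1\perp}|^2+4\rho\,\nabla_\perp v\cdot\phi_{1\perp}\\
 &+3-2p^2+(2\rho^2Q-3\rho)\left(1-\tfrac23p^2\right).
\end{align*}
The minimum of the first line over $\phi_{11}$ and $\phi_{1\perp}$ is
$(4\rho-6\rho^2)p^2-2\rho^2(Q-p^2)$. Hence
\begin{equation}
 {\cal R}\ge3(1-\rho)+p^2\left(-2+6\rho-4\rho^2-\tfrac43\rho^2Q\right).
\end{equation}
For $p^2\le Q\le1$ this is non-negative, because $\rho<1$ and
$1+3\rho-\frac{16}3\rho^2>0$ for $\rho=0.7975$. This proves (\ref{key}) for
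$\ell=0$.

We now choose a basis $\xi_1,\dots,\xi_k$ of $V$ and regard $S$ as the matrix
$S(\xi_i,\xi_j)$, with norm $|S|^2=\tr S^2$. The functional $\int a^2|S|^2$ is
homogeneous of degree four in the $\xi_i$, and it is positive unless they all
vanish. It therefore has a minimum among bases of unit determinant. Its
variation under $\xi\to(1+\epsilon B)\xi$ is $4\epsilon\,\tr(B\int a^2S^2)$,
which vanishes at the minimum for all traceless $B$. After a rescaling we thus
have
\begin{equation}
 \int a^2S^2={\bf 1}_k. \label{iso}
\end{equation}

At each point, apply (\ref{key}) to an orthonormal eigenbasis of this matrix,
multiply by the eigenvalues and sum. This gives
$\tr(S\,LS)\ge-U|S|^2-2a^2\tr(S^2\Omega)$. In the same way,
$\tr(S\,\partial_\nu S)\le0$ on the boundary. Integrating by parts and using
(\ref{iso}), we find the upper bound
\begin{equation}
 \E(S)\le\int U|S|^2+2\sum_{j=1}^k\omega_j(\ell). \label{upper}
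\end{equation}

The rank supplies a lower bound. Take $\ell'=0$ or $1$, independently of $\ell$.
Let $\varphi_j$ be the eigenfunctions of (\ref{aux}) for $\ell'$, orthonormal
with weight $a^2$, and put $T_j=\int a^2\varphi_jS$. The matrix $T_jS$ has rank
at most $n$, so $|\tr(T_jS)|\le\sqrt n\,|T_jS|$. By (\ref{iso}),
\[
 |T_j|^2=\int a^2\varphi_j\,\tr(T_jS)
 \le\sqrt n\left(\int a^2|T_jS|^2\right)^{1/2}=\sqrt n\,|T_j| .
\]
Expanding $S$ in the $\varphi_j$, we conclude that
\begin{equation}
 \E(S)-\lambda(\ell')\int|S|^2=\sum_{j\ge0}\omega_j(\ell')|T_j|^2,\qquad
 \sum_{j\ge0}|T_j|^2=k,\qquad|T_j|^2\le n. \label{lower}
\end{equation}
Thus no single mode can carry more than the fraction $n/k$ of $S$.

As a first application, take $k=1$ in (\ref{upper}). Since $\E(S)\ge0$, the
cases $\ell=0$ and $\ell=1$ give
\begin{equation}
 \omega_1(0)\ge\rho,\qquad\omega_1(1)\ge0. \label{gaps}
\end{equation}
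The second inequality is the known Higuchi bound.

We can now prove (A). Let $k=N(\lambda(\ell))$, which we may assume exceeds $n$.
The sum in (\ref{upper}) is non-positive, and (\ref{Lw}) gives
$U\le2\theta+\delta a^2$. Therefore
\begin{equation}
 \theta\left(\E(S)-2\int|S|^2\right)+(1-\theta)\,\E(S)\le\delta k .
\end{equation}
By (\ref{lower}), (\ref{gaps}) and (\ref{om0}), the bracket is at least $-n$.
Since $\omega_0(0)=0$, we also have $\E(S)\ge\rho(k-n)$. Hence
$(1-\theta)\rho(k-n)\le\theta n+\delta k$, which is (\ref{A}). For
$\lambda\le2+1/(10n)$ we have $\delta\le1/(8n)$. The fraction in (\ref{A}) is
then less than $1/n$, so $N\le n$. For $\lambda=2.1$ and $2.2$ we have
$\delta=0.1127\ldots$ and $0.2763\ldots$, and the fraction is less than $0.7$
and $18$, respectively.

For (B) we iterate the same inequalities. Define the averages
\[
 \bar\omega_J(\ell)=\frac1J\sum_{j=0}^{J-1}\omega_j(\ell).
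\]
When $k=nJ$, the sum in (\ref{lower}) is at least $k\,\bar\omega_J(\ell')$. We
combine this for $\ell'=0$ with (\ref{upper}), first for $\ell=0$ and then for
$\ell=1$. With $J'=nJ+1$ and $\omega_0(1)\ge-1$, we obtain
\begin{equation}
 \bar\omega_{J'}(0)\ge\frac{nJ}{J'}\left(\rho+\frac12\bar\omega_J(0)\right),
 \qquad
 \bar\omega_{J'}(1)\ge\frac{nJ}{2J'}\,\bar\omega_J(0)-\frac1{J'}. \label{rec}
\end{equation}
Put $J_0=10^4$, $J_{i+1}=nJ_i+1$ and $\epsilon=10^{-4}$. By (\ref{gaps}),
$\bar\omega_{J_0}(0)\ge(1-\epsilon)\rho$. The first inequality in (\ref{rec})
gives, by induction,
$\bar\omega_{J_i}(0)\ge(1-\epsilon)^{i+1}(2-2^{-i})\rho$. The second then gives
\begin{equation}
 \bar\omega_{J_5}(1)\ge(1-\epsilon)^6\,\tfrac{31}{32}\rho-\epsilon>0.7720 .
 \label{big}
\end{equation}

Suppose now that $N(9/4)\ge k=nJ_5$, and construct $S$ with $\ell=3/2$. Then
(\ref{upper}) gives $\E(S)\le\int(3+\frac12Lw)|S|^2$. To this we add
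\[
 0\le\frac1{20}\int\left|\nabla S-\tfrac{14}3S\,\nabla w\right|^2
 =\frac1{20}\E(S)+\int\left(\tfrac7{30}Lw+\tfrac{49}{45}|\nabla w|^2\right)|S|^2 .
\]
By (\ref{Lw}), $Lw\le a^2-\frac32-\frac32|\nabla w|^2$. Since
$\frac{49}{45}<\frac{11}{10}$, we find
\[
 \frac{19}{20}\E(S)
 \le\int\left(3+\tfrac{11}{15}Lw+\tfrac{49}{45}|\nabla w|^2\right)|S|^2
 \le\frac{19}{10}\int|S|^2+\frac{11}{15}k .
\]
Equation (\ref{lower}) with $\ell'=1$ now gives
\begin{equation}
 \bar\omega_{J_5}(1)\le\tfrac{44}{57}<0.7720,
\end{equation}
which contradicts (\ref{big}). Hence $N(9/4)<nJ_5\le(10^4+5)n^6$, and (B) is
proved.

Finally we examine how sharp these bounds are. De Sitter space $dS_{4+b}$ of
unit radius corresponds to hyperbolic space $M=\mathbb H^b$ with $u=\cosh s$,
where $s$ is the distance from a point. The $b$ functions $\hat x_i\sinh s$,
with $\hat x$ the unit direction vector, are normalizable and have $m^2=2$. So
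$N(2)=n$ is attained. For $b=1$ this is the odd mode which the jump condition
removes in \cite{Ito}.

Now take the product of $dS_{4+b}$ with $t$ spheres $S^q$, each of Ricci
curvature $b+3$. This spacetime is Einstein, so (\ref{nec}) holds, and
$n=b+tq$. The sets $\{s\le{\rm const}\}$ are compact and convex, and the Planck
mass is finite. The wave operator is $L=L_b+a^2\Delta_{\rm spheres}$, where
$L_b$ is that of $dS_{4+b}$, and
\[
 L_bu^{\gamma}=\left[\gamma(b+3-\gamma)a^2-\gamma(3-\gamma)\right]u^{\gamma}.
\]
Multiplying $u^\gamma$ by the first spherical harmonics gives $t(q+1)$ modes
with $m^2=\gamma(3-\gamma)$, provided that
$\gamma(b+3-\gamma)=(b+3)q/(q-1)$. They are normalizable for $\gamma<3/2$.
Consequently
\begin{equation}
 N(\lambda(\ell))\ge n+t\qquad\mbox{whenever}\qquad
 \frac1{q-1}+\frac9{4(b+3)}\le\delta<\frac12 .
\end{equation}
For $t=1$ and $b\simeq q\simeq n/2$, there are $n+1$ modes within $O(1/n)$ of
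the Higuchi bound. The scale $1/n$ in (A) is therefore correct. For fixed
$\delta>0$, choose $1+1/\delta<q\le2+1/\delta$ and a large $b$, and let
$t\to\infty$. Then $\liminf N/n\ge1+\delta/(1+2\delta)$. This should be
compared with the upper bound $1+3\delta/\rho+O(\delta^2)$ from (\ref{A}).

In summary, we have studied the graviton spectrum below $3H/2$ for general
warped de Sitter backgrounds obeying the null energy condition. The empty gap
found in \cite{Ito} is replaced by a finite set of modes, whose number is
bounded by a polynomial in the number of extra dimensions. Near the Higuchi
bound, the largest possible number per extra dimension is
$1+\Theta(m^2/H^2-2)$ at large $n$. In particular, no choice of size, topology
or warping at fixed $n$ can accumulate arbitrarily many gravitons there.

We close with some comments on what has not been shown. The exponent and the
constant in (B) come from the iteration, and we do not expect them to be
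optimal. For the small $n$ of string theory, only (A) is numerically strong. Our
examples grow linearly in $n$, and whether linear growth persists up to $3H/2$
remains open. The proof covers smooth matter and boundary branes, but not
singular sources or bulk violations of the null energy condition. We have not
considered scalar stability, or the size of the cosmological constant, which was
the other subject of \cite{Ito}.

\end{document}
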